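\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Rough lognormal diffusions on the sphere]{Optimal truncation rates and multilevel Monte Carlo complexity for rough lognormal diffusions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
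\subjclass{60G60, 60H35, 65C05, 65N30, 35B27}
\keywords{Isotropic Gaussian random fields, lognormal coefficients, truncation error, Keller--Dykhne duality, multilevel Monte Carlo methods}

\begin{abstract}
The diffusion equation on the unit sphere with an isotropic lognormal coefficient and a smooth source is studied. Suppose that the angular power spectrum is $O(\ell^{-2-\beta})$ for some $\beta>0$. Truncation of the Gaussian field at degree $L$ is shown to converge with every rate below $2+\beta$ for the mean of the solution, and with every rate below $1+\beta$ for smooth linear functionals in $L^p$. If only $\sum_\ell A_\ell\ell^{1+\beta}$ is finite, the exponents are $\min\{2+\beta,1+2\beta\}$ and $1/2+\beta$. All four exponents are optimal. Given a solver of almost linear cost, a multilevel Monte Carlo method then computes the mean to accuracy $\varepsilon$ in $H^1$ with work $O(\varepsilon^{-2})$, for every $\beta>0$ in the first case and for $\beta>1/2$ in the second. The proof carries the duality of two-dimensional conductivity problems through all scales of the field.
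\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the approximation of the solution $u$, normalized to have zero average, of
\begin{equation}\label{eq:pde}
-\nabla\cdot(\exp(T)\nabla u)=f\quad\text{on }\IS^2 .
\end{equation}
Here $T$ is an isotropic Gaussian random field (iGRF) with angular power spectrum $(A_\ell,\ell\ge0)$, and $f$ is smooth, deterministic, and of zero average. In computations $T$ is replaced by its projection $T^L$ onto the spherical harmonics of degree at most $L$, which yields a solution $u^L$. We ask how large $L$ has to be when $T$ is rough, and what it costs to compute $\E(u)$. For some $\beta>0$ we assume one of the conditions
\begin{align}
\textstyle\sum_{\ell\ge0}(1+\ell)^{1+\beta}A_\ell&\le\bar A,\tag{S}\label{S}\\
\textstyle\sup_{\ell\ge0}(1+\ell)^{2+\beta}A_\ell&\le\bar A.\tag{P}\label{P}
\end{align}
The first is the hypothesis of Herrmann, Lang, and Schwab~\cite{HLS}. The second covers the power laws of their experiments. It follows from the first, with another $\bar A$, if the spectrum is nonincreasing.

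In \cite[Theorems~4.3 and~4.4]{HLS} convergence in $L^p(\Omega;H^1)$ is proved with every rate below $\beta/2$. With a solver of almost linear cost, the multilevel Monte Carlo (MLMC) bound in \cite[Corollary~5.3]{HLS} gives accuracy $\varepsilon$ for work essentially $\varepsilon^{-\max\{2,4/\beta\}}$. On Euclidean domains the rate is known to double for the truncation error of the mean \cite{Ch,CD} and for the Finite Element error of functionals~\cite{TSGU}. Weak truncation rates for general parametric problems are derived in~\cite{GK}, and \cite{CD,GK2} show that such rates cannot be improved in general. Control variates, smoothing of the coarse levels, and localized expansions have also been studied \cite{NT,IT,BD}. The rates in these analyses degenerate with the H\"older exponent of the coefficient.

For~\eqref{eq:pde} the true rates do not degenerate. The table lists the exponents, up to arbitrarily small losses. Its second column shows what rate doubling gives when carried over to the sphere.
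\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
&\cite{HLS}&doubling&here, \eqref{S}&here, \eqref{P}\\\hline
rate for $\E(u)$&$\beta/2$&$\beta$&$\min\{2+\beta,1+2\beta\}$&$2+\beta$\\
rate for functionals&$\beta/2$&$\beta$&$1/2+\beta$&$1+\beta$\\
exponent of MLMC work&$\max\{2,\frac4\beta\}$&$\max\{2,\frac2\beta\}$&$\max\{2,\frac{3+2\beta}{1+2\beta}\}$&$2$
\end{tabular}
\end{center}
The four new rates are optimal for their classes of spectra. We do not settle whether they are attained without loss. Nor do we obtain work $O(\varepsilon^{-2})$ for non-monotone spectra that satisfy only~\eqref{S} with $\beta\le1/2$; in that case we show that the variance bound behind our estimate cannot be improved. As in~\cite{HLS}, the cost of one solve enters as a hypothesis.

The discarded part of $T$ has variance of order $L^{-\beta}$. One would expect it to change the effective conductivity by that amount. In two dimensions, however, the effective conductivity of an isotropic lognormal medium is its geometric mean, by the duality of Keller, Matheron, and Dykhne \cite{Ke,Ma,Dy}. This classical fact concerns infinitely separated scales. Our field has no gap at $L$, and the main task is to carry the cancellation through all smaller frequencies. For this we use the operator formulation of the theory of composites~\cite{Mi} and borrow two ideas from singular stochastic PDEs. One is an induction on the perturbative order with a scale-dependent propagator, as in Duch's version of the Polchinski flow~\cite{Du}. The other is to control fluctuations by the Poincar\'e inequality and only the means by symmetry, as done by Linares, Otto, Tempelmayr, and Tsatsoulis~\cite{LOTT}. The rougher case of a log-correlated potential is studied with different aims in~\cite{ABK}.

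We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\IS^2)$, $\|\cdot\|_\infty$ for the supremum norm, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $d$ for the geodesic distance. The $H^s$-norm of $v$ is $\|\Lambda^sv\|$ with $\Lambda=(1-\Delta)^{1/2}$. The relation $x\preceq y$ means that $x\le C_\gamma L^\gamma y$ for every $\gamma>0$. Constants depend on the spectrum only through $\beta$ and $\bar A$. We put $\theta=1/2$ under~\eqref{S}, $\theta=1$ under~\eqref{P}, and
\[
s_*:=\beta+\theta,\qquad r_*:=\min\{2+\beta,\,2\beta+2\theta\}.
\]

Section~\ref{sec:fields} collects facts on random fields and vector fields. The truncation rates are proved in Section~\ref{sec:trunc}, transferred to Galerkin methods in Section~\ref{sec:disc}, and applied to MLMC in Section~\ref{sec:mlmc}. Section~\ref{sec:opt} contains the lower bounds. The multiscale estimate on which Section~\ref{sec:trunc} rests is proved in the two appendices.

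\section{Isotropic Gaussian random fields and vector fields}\label{sec:fields}

Let $(Y_{\ell m})$ be the real orthonormal spherical harmonics and $\cH_\ell$ their span in degree $\ell$. A constant mean of $T$ only rescales $u$. We therefore take $T=\sum_{\ell,m}\sqrt{A_\ell}\,z_{\ell m}Y_{\ell m}$ with independent standard normal $z_{\ell m}$. By \cite[Theorem~2.2 and the proof of Proposition~B.1]{HLS}, for $p<\infty$, $\gamma>0$, and $k\ge1$,
\begin{equation}\label{eq:mom}
\bigl\|\,\|T-T^k\|_\infty\bigr\|_p\le Ck^{-\beta/2+\gamma},\qquad \E\exp(p\|T\|_\infty)\le C .
\end{equation}
The same bounds hold for every iGRF with a smaller spectrum. We use the Gaussian Poincar\'e inequality $\operatorname{Var}\Phi(z)\le\E|\nabla\Phi(z)|^2$. We also use that all $L^p(\Omega)$-norms, $p<\infty$, are equivalent on Gaussian polynomials of bounded degree \cite[Theorem~5.10]{Ja}. The parameter $\theta$ enters only through the following lemma.

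\begin{lemma}\label{lem:cap}
If $1\le K\le k$ and $G\in L^2(\IS^2)$ is supported in a cap of radius $1/K$, then
\[
\sum_{\ell>k}A_\ell\sum_m(G,Y_{\ell m})^2\le Ck^{-\beta}(K/k)^{2\theta}K^{-2}\|G\|^2 .
\]
\end{lemma}
\begin{proof}
Under~\eqref{P} this is Bessel's inequality. Under~\eqref{S} we use that the $L^2$-norm of $Y\in\cH_\ell$ on a cap of radius $\rho\in[1/\ell,1]$ is at most $C\rho^{1/2}\|Y\|$, see \cite[(1.11)]{So}. Hence $\sum_m(G,Y_{\ell m})^2\le CK^{-1}\|G\|^2$, while $\sum_{\ell>k}A_\ell\le Ck^{-1-\beta}$.
\end{proof}

For a tangent vector field $\xi$, let $\star\xi(x):=x\times\xi(x)$. Every square integrable field is an orthogonal sum $\nabla\phi+\star\nabla\psi$. Let $\Gamma$ and $\Gamma^\perp$ be the projections onto the two summands and $R:=\Gamma-\Gamma^\perp$. This operator is a self-adjoint isometry, commutes with rotations, and satisfies $\star R=-R\star$.

A function has \emph{degree at most} $K$ if it lies in $\bigoplus_{\ell\le K}\cH_\ell$. A vector field has degree at most $K$ if $\phi$ and $\psi$ do. ``Degree $\lesssim K$'' means degree at most $cK$ for an arbitrary fixed $c$, on which constants may depend. The Clebsch--Gordan rule gives:
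\begin{enumerate}
\item[(CG)] A multilinear map that commutes with rotations takes arguments of degrees $K_1,\dots,K_n$ to an element of degree at most $\sum K_i$. In particular, an invariant multilinear form vanishes if one argument is orthogonal to everything whose degree is at most the sum of the other degrees.
\end{enumerate}

Fix a smooth $\varphi$ with $0\le\varphi\le1$, $\varphi=1$ on $[0,1]$, and $\varphi=0$ on $[2,\infty)$. Let $\kappa_K(x,y)$ be the kernel of the multiplier $\varphi(\ell/K)$. Let $R_K$ be $R$ composed with the multiplier $1-\varphi(\ell/K)$. Then $\|R_K\|\le1$ and $\star R_K=-R_K\star$.

Suppose that $\phi$ is smooth, constant on $[0,1]$, and zero beyond $4$. Then the $j$-th derivatives of the kernel of the multiplier $\phi(\ell/K)$ are bounded by $C_{j,m}K^{2+j}(1+Kd(x,y))^{-m}$ for every $m$, where the constant involves finitely many derivatives of $\phi$ \cite[Section~2.6]{DX}. This applies to $\kappa_K$. Since $\Gamma=\nabla(-\Delta)^{-1}\nabla^*$ and $\Gamma^\perp=-\star\Gamma\star$, it also gives the kernel bound
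\begin{equation}\label{eq:ker}
|(R_K-R_{2K})(x,y)|\le C_mK^2(1+Kd(x,y))^{-m}.
\end{equation}

When working at scale $K$ we abbreviate $\kappa_z:=\kappa_{cK}(z,\cdot)$, with $c$ large enough, and $\kappa_z^i:=\kappa_z\nabla x_i$ for $i=1,2,3$. Functions $g$ and fields $\xi$ of degree $\lesssim K$ then satisfy
\begin{equation}\label{eq:rep}
g(z)=(g,\kappa_z),\qquad \xi=\sum_i\int(\xi,\kappa_z^i)\,\kappa_z^i\dd z .
\end{equation}
For $m>2$ set $g^*(x):=\int K^2(1+Kd(x,z))^{-m}|g(z)|\dd z$. It follows, for functions and fields of degree $\lesssim K$, that
\begin{equation}\label{eq:bern}
|\nabla^jg(x)|\le CK^jg^*(x),\qquad g^*(x)\le(1+Kd(x,y))^mg^*(y).
\end{equation}

\section{Duality and truncation error of solutions}\label{sec:trunc}

We first write the equation in a form that treats gradient and flux alike. For $S\in C^0(\IS^2)$ and $\mu:=\tanh(S/2)$, let
\[
\cA(S):=\Gamma e^{S/2}+\Gamma^\perp e^{-S/2}=\cosh(S/2)+R\sinh(S/2)=(1+R\mu)\cosh(S/2).
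\]
The last expression shows that $\|\cA(S)^{-1}\|\le\exp\|S\|_\infty$. Given vector fields $\xi$ and $\zeta$, put $w:=\cA(S)^{-1}\xi$, $\be:=e^{-S/2}w$, and $\bj:=e^{S/2}w$. Define $w',\be',\bj'$ in the same way from $\zeta$. Then $\Gamma\bj=\Gamma\xi$ and $\Gamma^\perp\be=\Gamma^\perp\xi$. We set
\begin{equation}\label{eq:F}
F(S)=F(S;\xi,\zeta):=(\Gamma\be-\Gamma^\perp\bj,\zeta)=(R\xi,\zeta)-2(\mu(1+R\mu)^{-1}\xi,\zeta).
\end{equation}

\begin{lemma}\label{lem:F}
If $\xi=\nabla(-\Delta)^{-1}f$ and $\zeta=\nabla(-\Delta)^{-1}g$, then $F(T)=(u,g)$. In general, $F$ is smooth on $C^0(\IS^2)$, its $n$-th derivative is bounded by $C_n\exp(C_n\|S\|_\infty)\|\xi\|\|\zeta\|$, and
\[
DF(S)[b]=-\int b\,w\cdot w' .
\]
\end{lemma}
\begin{proof}
In the first case $\be$ is a gradient and $\nabla\cdot\bj=-f$, so $\be=\nabla u$. The bounds follow by differentiating $\cA(S)^{-1}$. The derivatives in direction $b$ satisfy $\Gamma^\perp\dot\be=0$, $\Gamma\dot\bj=0$, and $\dot\bj=e^S\dot\be+b\bj$. Therefore $\dot F=(\dot\be,\bj')-(\dot\bj,\be')=-(b\bj,\be')$.
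\end{proof}

Next we localize at scale $K$. Let
\[
\cA_K(S):=\cosh(S/2)+R_K\sinh(S/2),
\]
and let $W_K(S)$ be its inverse as a formal power series in $S$. The coefficients of $W_K$ are finite sums of products of $R_K$ and multiplications by $S$. Duality is the identity
\begin{equation}\label{eq:dual}
W_K(S)\star=\star W_K(-S).
\end{equation}
For a constant $c$ and any field $w$, with $\be=e^{-S/2}w$ and $\bj=e^{S/2}w$, we have
\begin{equation}\label{eq:shift}
\cA_K(S-c)w=\tfrac12e^{-c/2}(1+R_K)\bj+\tfrac12e^{c/2}(1-R_K)\be .
\end{equation}
In degrees above $2K$ this agrees with $e^{-c/2}\Gamma\bj+e^{c/2}\Gamma^\perp\be$. Thus, for $K'\ge2K$, the field~\eqref{eq:shift} has degree at most $K'$ if and only if $\Gamma\bj$ and $\Gamma^\perp\be$ do. This property does not depend on $c$. The same holds for formal power series.

Fix $L\ge2$ and $t\in[0,1]$, and let
\[
\eta:=T^{2L}-T^L,\qquad \tau:=T^L+t\eta .
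\]
For $n,q\ge0$, consider deterministic \emph{data} $\bg=(\chi,b_1,\dots,b_q,\xi,\zeta)$, consisting of $q+1$ functions and two vector fields. We define $X_K^{n,q}(\bg)$ as the coefficient of $t_0^nt_1\cdots t_q$ in
\begin{equation}\label{eq:X}
\int\chi\,\eta\;W_K(S)\xi\cdot W_K(S)\zeta,\qquad S=t_0\tau+\sum_{i=1}^qt_ib_i .
\end{equation}

Let $\ID$ be the set of powers of two in $[1,4L]$ and $\bar L:=\max\ID$. Let $K^*$ be the largest power of two not exceeding $L/\log L$. We write $\E_k$ for the conditional expectation given $T^k$, and set
\[
B_K:=L^{-\beta}(K/L)^2+L^{-2\beta}(K/L)^{2\theta},\qquad B(K,k):=(K/k)^\theta B_k\quad(K\le k).
\]
Note that $B(K,k)$ increases with $k$ and that $B_K/K^2$ does not increase with $K$. Moreover
\begin{equation}\label{eq:B}
k^{-\beta}(K/k)^{2\theta}B_k\le CB_K\qquad(K\le k\le4L).
\end{equation}
Indeed, the left side is a sum of two monomials in $k$, so it suffices to check $k=K$ and $k=4L$. For random variables that depend only on $T^{2L}$ we use the norms
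\[
[X]_K:=\max_{k\in\ID,\,k\ge K}\frac{\|\E_kX\|_2}{B(K,k)},\qquad
\{\Xi\}_K:=\|\Xi\|_2+\max_{k\in\ID,\,k\ge K\log L}\frac{\|\Xi-\E_k\Xi\|_2}{k^{-\beta}(K/k)^\theta},
\]
where an empty maximum is zero.

\begin{lemma}\label{lem:prod}
For $K\in\ID$ we have $|\E(X\Xi)|\preceq B_K[X]_K\{\Xi\}_K$. If $X$ and $\Xi$ are Gaussian polynomials of bounded degree, then $[X\Xi]_K\preceq[X]_K\{\Xi\}_K$.
\end{lemma}
\begin{proof}
With $D_{k'}:=\E_{2k'}-\E_{k'}$, orthogonality of martingale differences gives
\[
\E_k(X\Xi)=\E_kX\,\E_k\Xi+\sum_{k'\in\ID,\;k\le k'<\bar L}\E_k(D_{k'}X\,D_{k'}\Xi).
\]
Each product $\|D_{k'}X\|_2\|D_{k'}\Xi\|_2$ is $\preceq B_K[X]_K\{\Xi\}_K$. For $k'\ge K\log L$ this follows from~\eqref{eq:B}, and otherwise from $B(K,2k')\preceq B_K$. There are $O(\log L)$ terms. Taking $k=K$ and expectations proves the first claim. For the second, use H\"older's inequality, the equivalence of the $L^4$- and $L^2$-norms, and $B_K\le B(K,k)$.
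\end{proof}

The following multiscale estimate is proved in Appendix~\ref{app:proof}.

\begin{proposition}\label{prop:main}
For all $n,q\ge0$, all $K\in\ID$ with $K\le K^*$, and all data of degree $\lesssim K$,
\[
[X_K^{n,q}(\bg)]_K\preceq\|\chi\|_{L^1(\IS^2)}\,\|\xi\|_\infty\|\zeta\|_\infty\prod_i\|b_i\|_\infty ,
\]
uniformly in $t$.
\end{proposition}

We can now prove the main result. It requires no smallness of the field.

\begin{theorem}\label{thm:main}
Assume \eqref{S} or \eqref{P}. There is $\sigma>0$, depending only on $\beta$, with the following property. For all $p<\infty$, $s<s_*$, and $r<r_*$ there is a constant $C$ such that, for all $L\ge1$ and all $f\in H^\sigma$ of zero average,
\[
\|u-u^L\|_{L^p(\Omega;H^{-\sigma})}\le CL^{-s}\|f\|_{H^\sigma},\qquad
\|\E(u)-\E(u^L)\|_{H^1}\le CL^{-r}\|f\|_{H^\sigma}.
\]
\end{theorem}
\begin{proof}
We show that there is $\sigma_0=\sigma_0(\beta)$ such that, for $\xi,\zeta$ of norm one and degree at most $K_1$,
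\begin{equation}\label{eq:goal}
\|F(T)-F(T^L)\|_p\preceq K_1^{\sigma_0}L^{-s_*},\qquad |\E(F(T)-F(T^L))|\preceq K_1^{\sigma_0}L^{-r_*}.
\end{equation}
The first assertion then follows, for $\sigma=\sigma_0+3$, by expanding $f$ and $u-u^L$ in spherical harmonics. The map $f\mapsto\E(u-u^L)$ commutes with rotations, so it is a scalar on each $\cH_\ell$. The second bound in~\eqref{eq:goal} controls these scalars and gives the second assertion.

Let $w,w'$ belong to $S:=T^L+t\eta$, and put $\Theta:=\int\eta\,w\cdot w'$. By Lemma~\ref{lem:F}, $F(T^{2L})-F(T^L)=-\int_0^1\Theta\dd t$. Summing over the levels $2^jL$, we see that it suffices to prove the bounds~\eqref{eq:goal} for $\|\Theta\|_p$ and $|\E\Theta|$, and only for large $L$.

Fix $\delta\in(0,1/4)$, and let $K$ be the least power of two with $K\ge\max\{K_1,L^{2\delta}\}$. If $K>K^*$, then $L\preceq K_1$ and the bounds follow from $\|\Theta\|_p\le C$. So assume $K\le K^*$.

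\emph{Step 1: local expansion.}
Let $b:=T^{K_0}$ with $K_0:=\lfloor L^\delta\rfloor$. In this proof $X_K^{n,q}$ is built from the iGRF $T-b$, which is independent of $b$, so that $\tau=S-b$. We write $\mathcal E$ for any random variable of the form $C\exp(C\|\tau\|_\infty+C\|b\|_\infty+C\|\eta\|_\infty)$. All its moments are bounded by~\eqref{eq:mom}.

Fix $y\in\IS^2$, and set $b_y:=b-b(y)$, $S_y:=\tau+b_y$, and $\omega:=1+Kd(\cdot,y)$. Then
\[
|S_y|\le\lambda\omega,\qquad \lambda:=\|\tau\|_\infty+\|\nabla b\|_\infty/K .
\]
Bernstein's inequality $\|\nabla b\|_\infty\le K_0\|b\|_\infty$ and~\eqref{eq:mom} give $\|\lambda\|_p\le CL^{-\delta'}$ for every $p$, where $\delta':=\delta\min\{1,\beta/4\}$. By~\eqref{eq:shift}, the fields $\tilde\xi:=\cA_K(S_y)w$ and $\tilde\zeta:=\cA_K(S_y)w'$ have degree at most $2K$ and norm at most $\mathcal E$.

For every $m$ we have $\|\omega^{-m}R_K\omega^m\|\le C_m$. Indeed, $R_K=\sum_{K'}(R_{K'}-R_{2K'})$ over dyadic $K'\ge K$. By~\eqref{eq:ker} and Schur's test, conjugation with $\omega^m$ changes the term of index $K'$ by $O(K/K')$.

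Let $W^{(n)}$ be the homogeneous part of order $n$ of $W_K(S_y)$, and let $\cA^{\le j}$ be the Taylor polynomial of order $j$ of $\cA_K(S_y)$. Since $\sum_{n\le N}W^{(n)}\cA^{\le N-n}=1$,
\[
\sum_{n\le N}W^{(n)}\tilde\xi-w=\sum_{n\le N}W^{(n)}\bigl(\cA_K(S_y)-\cA^{\le N-n}\bigr)w .
\]
Each factor $S_y$ costs one power of $\lambda\omega$. Hence the right side, multiplied by $\omega^{-N-1}$, has norm at most $\lambda^{N+1}\mathcal E$. Likewise $\|\omega^{-n}W^{(n)}\tilde\xi\|\le\lambda^n\mathcal E$, and the same bounds hold for $\tilde\zeta$.

We now use $\int\kappa_y\dd y=1$ and the decay of $\kappa_y$, and expand $\tilde\xi,\tilde\zeta$ by~\eqref{eq:rep}. This yields
\begin{equation}\label{eq:exp}
\Theta=\sum_{n+q\le N}\frac1{q!}\sum_{i,i'}\iiint X\,\Xi\dd y\dd z\dd z'+O(K^2\lambda^{N+1}\mathcal E),
\end{equation}
where
\[
X:=X_K^{n,q}(\kappa_y,b_y,\dots,b_y,\kappa_z^i,\kappa_{z'}^{i'}),\qquad \Xi:=(\tilde\xi,\kappa_z^i)(\tilde\zeta,\kappa_{z'}^{i'}).
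\]
Choose $N\ge(2+\beta)/\delta'$. The remainder is then $O(K^2L^{-2-\beta})$ in every $L^p(\Omega)$. Proposition~\ref{prop:main}, applied conditionally on $b$ and integrated over $b$, gives $[X]_K\preceq K^4$. Also $|\Xi|\le K^2\mathcal E$.

\emph{Step 2: the strong error.}
The variable $X$ is a Gaussian polynomial, so $\|X\|_{2p}\preceq K^4B(K,\bar L)\le CK^5L^{-s_*}$. Hence $\|\Theta\|_p\preceq K^7L^{-s_*}$. Since $K\le2K_1L^{2\delta}$ and $\delta$ is arbitrary, the first bound in~\eqref{eq:goal} follows. It holds uniformly over all admissible spectra.

\emph{Step 3: the mean.}
For every field $\zeta'$,
\[
(\bj,\zeta')=(\Gamma\xi,\zeta')-F(S;\xi,\Gamma^\perp\zeta'),\qquad
(\be,\zeta')=(\Gamma^\perp\xi,\zeta')+F(S;\xi,\Gamma\zeta').
\]
By~\eqref{eq:shift}, each factor of $\Xi$ is therefore an affine combination of two values of $F(S;\cdot,\cdot)$. Their arguments have degree $\lesssim K$ and norm at most $CK$, and the coefficients depend only on $b$.

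Apply Step~2 to the iGRF $S$, truncated at $k\ge K$. It shows that $\Xi$ differs from a function of $T^k$ by $\preceq K^{\sigma_1}k^{-s_*}$ in $L^2(\Omega)$, where $\sigma_1$ depends only on $\beta$. Thus $\{\Xi\}_K\preceq K^{\sigma_1}$. Lemma~\ref{lem:prod} and~\eqref{eq:exp} give
\[
|\E\Theta|\preceq K^{\sigma_1+4}B_K\le2K^{\sigma_1+6}L^{-r_*}.
\]
As $\delta$ is arbitrary, this completes the proof of~\eqref{eq:goal}.
\end{proof}

\section{Discretization}\label{sec:disc}

The truncated coefficient is smooth at scale $1/L$. A spatial resolution slightly finer than $1/L$ therefore preserves the rates. Fix $\delta>0$ and an integer $k\ge(2+\beta)/\delta$. Let $V_L$ be one of the following spaces:
\begin{itemize}
\item the spectral space $\bigoplus_{1\le\ell\le\lceil L^{1+\delta}\rceil}\cH_\ell$;
\item the Finite Element space of \cite[Section~4.1]{HLS}, with polynomial degree $k$ and mesh width comparable to $L^{-1-\delta}$.
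\end{itemize}
In both cases $\dim V_L=O(L^{2+2\delta})$. Moreover, functions $v$ of zero average satisfy
\begin{equation}\label{eq:approx}
\inf_{v'\in V_L}\|v-v'\|_{H^1}\le CL^{-k(1+\delta)}\|v\|_{H^{1+k}},
\end{equation}
see \cite[Proposition~2.1 and Appendix~D]{HLS}. Let $u^{L,\delta}\in V_L$ be the Galerkin solution for the coefficient $\exp(T^L)$.

\begin{theorem}\label{thm:gal}
Assume \eqref{S} or \eqref{P}, and let $f$ be smooth. For all $p<\infty$, $s<s_*$, and $r<r_*$,
\[
\|u-u^{L,\delta}\|_{L^p(\Omega;H^{-\sigma})}\le CL^{-s},\qquad \|\E(u)-\E(u^{L,\delta})\|_{H^1}\le CL^{-r}.
\]
\end{theorem}
\begin{proof}
Let $Z_1,Z_2,Z_3$ be the generators of the rotations about the coordinate axes, so that $\sum Z_i^2=\Delta$. Let $Z^\alpha$ denote a product of $|\alpha|$ of them. Bernstein's inequality on circles gives $\|Z^\alpha\exp(T^L)\|_\infty\le CL^{|\alpha|}\exp(2\|T^L\|_\infty)$.

The $Z_i$ commute with gradient and divergence. Apply $Z^\alpha$ to the equation for $u^L$ and use the energy estimate. Induction on $|\alpha|$ yields $\|\nabla Z^\alpha u^L\|\le CL^{|\alpha|}\exp(C\|T^L\|_\infty)$. Hence $\|u^L\|_{H^{1+k}}\le CL^k\exp(C\|T^L\|_\infty)$.

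C\'ea's lemma, \eqref{eq:approx}, and~\eqref{eq:mom} now give $\|u^L-u^{L,\delta}\|_{L^p(\Omega;H^1)}\le CL^{-k\delta}\le CL^{-2-\beta}$. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\section{MLMC convergence analysis}\label{sec:mlmc}

The improved strong rate holds in $H^{-\sigma}$, whereas we want $\E(u)$ in $H^1$. Isotropy bridges this gap, because the map $f\mapsto\E(u)$ commutes with $\Lambda$. Let $v$ solve~\eqref{eq:pde} with right side $\Lambda^{\sigma+1}f$. Then $\E(u)=\Lambda^{-\sigma-1}\E(v)$.

Put $L_j:=2^j$, $v_j:=v^{L_j,\delta}$, and $v_{-1}:=0$. Let $E_M$ denote the average of $M$ independent samples, drawn independently on different levels. We use the estimator
\[
\hat u_J:=\Lambda^{-\sigma-1}\sum_{j=0}^JE_{M_j}(v_j-v_{j-1}).
\]

\begin{theorem}\label{thm:mlmc}
Assume \eqref{S} or \eqref{P}, and let $f$ be smooth. For $s<s_*$ and $r<r_*$ there is a constant $C$ such that, for all $J$ and all $(M_j)$,
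\[
\|\E(u)-\hat u_J\|_{L^2(\Omega;H^1)}^2\le C\Bigl(L_J^{-2r}+\sum_{j=0}^J\frac{L_j^{-2s}}{M_j}\Bigr).
\]
\end{theorem}
\begin{proof}
The map $\Lambda^{-\sigma-1}$ is an isometry from $H^{-\sigma}$ to $H^1$. By independence, the left side is therefore at most
\[
\|\E(v-v_J)\|_{H^{-\sigma}}^2+\sum_jM_j^{-1}\|v_j-v_{j-1}\|_{L^2(\Omega;H^{-\sigma})}^2 .
\]
Apply Theorem~\ref{thm:gal} to $v$.
\end{proof}

We adopt the cost model of \cite[Corollary~5.3]{HLS}, whose exponent $\eta_1$ is called $\varrho$ here.

\begin{corollary}\label{cor:work}
Suppose that one Galerkin sample with $N$ degrees of freedom costs $O(N^\varrho)$ operations, up to logarithmic factors, where $\varrho\ge1$. Let $\gamma>0$. Then $\delta$, $J$, and $(M_j)$ can be chosen such that $\|\E(u)-\hat u_J\|_{L^2(\Omega;H^1)}\le C\varepsilon$ and the sampling work is
\[
O(\varepsilon^{-2})\quad\text{if }\varrho<s_*,\qquad
O\bigl(\varepsilon^{-2-2(\varrho-s_*)/r_*-\gamma}\bigr)\quad\text{if }\varrho\ge s_* .
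\]
For $\varrho=1$ the work is thus $O(\varepsilon^{-2})$ for all $\beta>0$ under~\eqref{P}, and for all $\beta>1/2$ under~\eqref{S}.
\end{corollary}
\begin{proof}
We use the usual allocation of samples~\cite{Gi}. Take $\varrho'>\varrho$, and $\delta$ so small that a sample on level $j$ costs $O(L_j^{2\varrho'})$. Take $s<s_*<r<r_*$ and the least $J$ with $L_J\ge\varepsilon^{-1/r}$. Set
\[
\Sigma:=\sum_{j\le J}L_j^{\varrho'-s},\qquad M_j:=\lceil\varepsilon^{-2}\Sigma\,L_j^{-s-\varrho'}\rceil .
\]
By Theorem~\ref{thm:mlmc} the error is $O(\varepsilon)$. The work is $O(\varepsilon^{-2}\Sigma^2+\varepsilon^{-2\varrho'/r})$.

If $\varrho<s_*$, we can arrange $\varrho'<s$, and both terms are $O(\varepsilon^{-2})$. Otherwise both terms are $O(\varepsilon^{-2-2(\varrho'-s)/r})$, and we take $\varrho',s,r$ close to $\varrho,s_*,r_*$.
\end{proof}

\begin{remark}
In the spectral case $\Lambda^{-\sigma-1}$ is diagonal. For Finite Elements it suffices to compute the coefficients of $\hat u_J$ up to degree $\varepsilon^{-\gamma}$, because $\E(u)$ is smooth. Since $r>1$ can be arranged, this costs $O(\varepsilon^{-2})$ for small $\gamma$ and $\delta$.
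\end{remark}

\begin{remark}
One of the test problems in~\cite{HLS} has $A_\ell=(1+\ell)^{-3}$, so that \eqref{P} holds with $\beta=1$. The exponent for the bias improves from $1/2$ to $3$. For $\varrho=1$ the work improves from essentially $\varepsilon^{-4}$ to $\varepsilon^{-2}$.
\end{remark}

\section{Optimality of the convergence rates}\label{sec:opt}

The constants in Theorem~\ref{thm:main} are uniform over the spectra that satisfy \eqref{S}, respectively~\eqref{P}. We show that no better exponents have this property. Suprema below are taken over the respective class, with $\bar A>0$ fixed.

\begin{theorem}\label{thm:opt}
For every $\gamma>0$ there is $c>0$ such that the following holds for large $L$.
\begin{enumerate}
\item[(i)] For $f=2x_3$, $\sup\|(u-u^L,f)\|_2\ge cL^{-s_*}$ and $\sup\operatorname{Var}(u^{2L}-u^L,f)\ge cL^{-2s_*}$.
\item[(ii)] For $f=6Y_{20}$, $\sup|(\E(u-u^L),f)|\ge cL^{-2-\beta-2\gamma}$.
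\item[(iii)] For $f=2x_3$ and the class~\eqref{S}, $\sup|(\E(u-u^L),f)|\ge cL^{-1-2\beta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $\zeta=\xi=\nabla(-\Delta)^{-1}f$ and $T=t_1\eta+t_2L^{-\gamma}b$ with $(t_1,t_2)\in[0,1]^2$. Here $\eta$ has its spectrum in $(L,2L]$, and $b=\sum_iz_ix_i$ with independent standard normal $z_i$. In (i) and (iii) we set $t_2=0$.

By Lemma~\ref{lem:F} and~\eqref{eq:mom}, $F(T)$ differs from its Taylor polynomial of order $N$ in $(t_1,t_2)$ by less than any prescribed power of $L$ in $L^2(\Omega)$, if $N$ is large. The coefficients of a polynomial of degree $N$ with values in a normed space are bounded by $C_N$ times its supremum on $[0,1]^2$. So in each case it suffices to bound one Taylor coefficient from below.

With $\curl:=-\nabla\cdot\star$ we have
\[
\Gamma^\perp=\star\nabla\Delta^{-1}\curl,\qquad \curl(\phi\nabla x_i)=Z_i\phi=-\curl(x_i\nabla\phi).
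\]
We write $\lambda:=\ell(\ell+1)$.

(i) Under~\eqref{P}, let $A_\ell=cL^{-2-\beta}$ for $L<\ell\le2L$. Under~\eqref{S}, let $A_{L+1}=cL^{-1-\beta}$ be the only nonzero value. By~\eqref{eq:F}, the coefficient of $t_1^2$ is $\frac12(\eta\xi,R\eta\xi)$ with $\xi=\nabla x_3$. For $|m|\le\ell/3$,
\[
(Y_{\ell m}\xi,RY_{\ell m}\xi)=1-\int x_3^2Y_{\ell m}^2-\frac{2m^2}\lambda
=1-\frac{2\lambda-2m^2-1}{4\lambda-3}-\frac{2m^2}\lambda\ge\frac25-\frac29 .
\]
The variance of this Gaussian quadratic form is therefore at least $c\sum_\ell\ell A_\ell^2\ge c'L^{-2s_*}$. Since $u=u^{2L}$ and $u^L$ is deterministic, both claims follow.

(ii) Let $A_\ell=cL^{-2-\beta}$ for $L<\ell\le2L$, which is admissible in both classes. For a smooth function $a$, let $P_a$ be the orthogonal projection onto $e^{a/2}\nabla H^1$. Put $R_a:=2P_a-1$ and $w:=\cA(a)^{-1}\xi$. Then $Dw[Y]=-\frac12R_a(Yw)$, so $D^2F(a)[Y,Y]=(Yw,R_aYw)$. Define
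\[
I_\ell(a):=\frac{4\pi}{2\ell+1}\sum_m(Y_{\ell m}w,R_aY_{\ell m}w).
\]
With $V:=\nabla a/2$ and $Q:=|V|^2+\nabla\cdot V$, we claim that
\begin{equation}\label{eq:had}
\lim_{\ell\to\infty}\lambda I_\ell(a)=\int\bigl(2(V\cdot w)^2-Q|w|^2\bigr).
\end{equation}

By the addition theorem, $I_\ell(a)$ is the integral of $w(x)\cdot R_a(x,y)w(y)$ against the Legendre polynomial of degree $\ell$ in $x\cdot y$. Fix $x$ and use stereographic coordinates centered at $x$, in which the equation is Euclidean by conformal invariance. The kernel of $R_a$ is smooth off the diagonal. It is the principal value of
\[
2(\nabla_z-V(z))\otimes(\nabla_{z'}-V(z'))\,\mathcal G(z,z'),
\]
where $\mathcal G$ is a parametrix of $-\Delta+Q$. By Hadamard's construction \cite[Section~17.4]{Ho}, $\mathcal G=-\frac1{2\pi}U\log|z-z'|$ up to a smooth term. Here $U$ is smooth and $U=1+\frac14Q|z-z'|^2+O(|z-z'|^3)$.

Put $z=0$ and average over the circles $d(x,y)=\vartheta$. The terms without logarithm are smooth functions divided by $|z'|^4$. Their averages are smooth and even in $\vartheta$, because the leading singularity, of order $|z'|^{-2}$, has mean zero on circles. The logarithm has a smooth coefficient, whose value at $x$ is $-\frac1\pi((V\cdot w)^2-\frac12Q|w|^2)$. The integral of $\log\sin(\vartheta/2)$ against the Legendre polynomial is $-2\pi/\lambda$. The remaining terms have a square integrable Laplacian and contribute $o(1/\lambda)$. This proves~\eqref{eq:had}.

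For $a=tx_i$ the construction is smooth in $t$, so \eqref{eq:had} also holds for the coefficients of $t^2$. We sum these over $i$. The terms quadratic in $V$ cancel. Since $\nabla\cdot V=-tx_i$ and $\int x_i|w|^2=-DF(tx_i)[x_i]$, what remains is
\[
-\sum_i(x_i\xi,Rx_i\xi)=-\|\nabla Y_{20}\|^2+\frac26\sum_i\|Z_iY_{20}\|^2=-4 .
\]
The coefficient of $t_1^2t_2^2$ in $\E F(T)$ thus has modulus at least $cL^{-2\gamma}\sum_\ell A_\ell/\ell\ge c'L^{-2-\beta-2\gamma}$. The corresponding coefficient in $\E F(T^L)$ is zero.

(iii) Let $\eta\in\cH_\ell$ with $\ell=L+1$ and $A_\ell=cL^{-1-\beta}$. Its pointwise variance $\varsigma^2$ is comparable to $L^{-\beta}$. By isotropy we may sum over $\xi_i=\nabla x_i$, $i=1,2,3$. By~\eqref{eq:F}, the coefficient of $t_1^4$ is
\[
-\tfrac1{12}(\eta^3\xi_i,R\eta\xi_i)+\tfrac18(\Upsilon_i,R\Upsilon_i),\qquad \Upsilon_i:=\eta R\eta\xi_i,
\]
where $R\eta\xi_i=\eta\xi_i+\frac2\lambda\star\nabla Z_i\eta$.

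We have $\sum_i|\xi_i|^2=2$ and $\sum_i\xi_i\cdot\star\nabla Z_i\eta=-\lambda\eta$. Hence the first term sums to zero, and
\[
\sum_i|\Upsilon_i|^2=-2\eta^4+4\lambda^{-2}\eta^2\sum_i|\nabla Z_i\eta|^2 .
\]
Isotropy gives $\E\sum_i|\nabla Z_i\eta|^2=\lambda^2\varsigma^2$ and $\sum_i|\E(\eta\nabla Z_i\eta)|^2=\lambda^2\varsigma^4/2$. Wick's formula then yields $\E\sum_i\|\Upsilon_i\|^2=8\pi\varsigma^4$.

Further, $\curl\Upsilon_i=Z_i\Psi$ with $\Psi:=|\nabla\eta|^2/\lambda$, and $\int\Psi=\|\eta\|^2$. Therefore
\[
\E\sum_i\|\Gamma^\perp\Upsilon_i\|^2=\E\Bigl(\|\Psi\|^2-\frac{\|\eta\|^4}{4\pi}\Bigr)=8\pi\varsigma^4-4\pi\varsigma^4\Bigl(1+\frac2{2\ell+1}\Bigr).
\]
Since $R=1-2\Gamma^\perp$, the sum of the expected coefficients is $2\pi\varsigma^4/(2\ell+1)\ge cL^{-1-2\beta}$.
\end{proof}

\begin{remark}
Under~\eqref{S} with $\beta<1/2$, part (i) shows that the level variances can decay more slowly than the number of degrees of freedom grows. The restriction in Corollary~\ref{cor:work} is thus inherent in these level differences. We do not exclude that another estimator does better for such spectra.
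\end{remark}

\appendix
\section{Localized multilinear forms}\label{app:loc}

In both appendices we use the notation introduced before Lemma~\ref{lem:prod}. Scales belong to $\ID$, and all arguments have degree $\lesssim L$. We may assume that $L$ exceeds any bound depending on the fixed parameters. For smaller $L$ the claims follow from the deterministic bound~\eqref{eq:local} below.

Let $\bg=(g_1,\dots,g_n)$ be a tuple of functions and fields. We write $Q(\bg)\preceq\langle\bg\rangle_K$ if, for all $m$ and $\gamma>0$, there is a rotation invariant positive measure $\nu$ on $(\IS^2)^n$, independent of $\bg$, with
\[
Q(\bg)\le\int\prod_i|g_i(x_i)|\dd\nu,\qquad \int\bigl(1+K\diam\{x_1,\dots,x_n\}\bigr)^m\dd\nu\le C_{m,\gamma}L^\gamma .
\]
By invariance, $\nu$ disintegrates over any one of its variables as $\dd\nu_x\dd x$, and rotations carry the measures $\nu_x$ into each other. Together with the triangle inequality for $\diam$, this gives the following rules. In them $\kappa_z$ stands for $\kappa_z$ or $\kappa_z^i$ at any scale $\ge K$.
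\begin{enumerate}
\item[(a)] A bound at a scale $K'\ge K$ implies the bound at scale $K$.
\item[(b)] Arguments can be taken out in the supremum norm, and the last one in $L^1(\IS^2)$.
\item[(c)] $\int\langle\kappa_z,\bg\rangle_K\langle\kappa_z,\bg'\rangle_K\dd z\preceq\langle\bg,\bg'\rangle_K$.
\item[(d)] $\langle\kappa_y,\bg\rangle_K\preceq\prod_i\sup_x|g_i(x)|(1+Kd(x,y))^{-m}$ for every $m$.
\end{enumerate}

We call a deterministic multilinear form $\cM$ \emph{$K$-local} if it is rotation invariant and
\begin{equation}\label{eq:local}
|\cM(\bg)|\preceq\langle\bg\rangle_K .
\end{equation}
On arguments of degree $\lesssim L$, each $R_{K'}$ with $K'\ge K$ is a sum of $O(\log L)$ operators that obey~\eqref{eq:ker} at scales $\ge K$. Hence every form built from pointwise products, such operators, and one final integration is $K$-local. In particular, $X_K^{n,q}(\bg)$ is a $K$-local form evaluated at $(\eta,\tau,\dots,\tau,\bg)$.

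\begin{lemma}\label{lem:gauss}
Let $K\le K'\le k\le k'$. Let $\Phi(b,\bg)$ be a random variable, linear in the function $b$. Suppose that $\|\Phi(b,\bg)\|_2\preceq\langle b,\bg\rangle_K$ whenever $b$ has degree $\lesssim k'$ and $\bg$ has degree $\lesssim K'$. Then, for such $\bg$,
\[
\Bigl(\sum_{k<\ell\le k'}A_\ell\sum_m\|\Phi(Y_{\ell m},\bg)\|_2^2\Bigr)^{1/2}\preceq k^{-\beta/2}(K'/k)^\theta\langle\bg\rangle_K .
\]
\end{lemma}
\begin{proof}
Put $G(x):=\Phi(\kappa_{k'}(x,\cdot),\bg)$. Then $\Phi(Y_{\ell m},\bg)=(G,Y_{\ell m})$ for $\ell\le k'$. By the hypothesis and~\eqref{eq:bern} at scale $K'$,
\[
\|G(x)\|_2\le\mathcal G(x):=\int\prod_ig_i^*(x_i)\dd\nu_x ,
\]
where $\nu$ is a measure as in the definition of $\langle\cdot\rangle_K$. Since the exponent in the definition of $g^*$ is arbitrary, $\int\mathcal G\preceq\langle\bg\rangle_K$.

If $d(x,x')\le1/K'$, some rotation takes $x$ to $x'$ and moves no point by more than $1/K'$. Thus $\mathcal G(x')\le C\mathcal G(x)$ by~\eqref{eq:bern}.

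Partition $\IS^2$ into cells $\mathcal C$ of diameter at most $1/K'$ and area comparable to $K'^{-2}$. Apply Lemma~\ref{lem:cap} to each $1_{\mathcal C}G$ and use Minkowski's inequality. The left side of the claim is then at most
\[
Ck^{-\beta/2}(K'/k)^\theta\sum_{\mathcal C}K'^{-1}\|\mathcal G\|_{L^2(\mathcal C)}\le Ck^{-\beta/2}(K'/k)^\theta\int\mathcal G .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:outer}
Let $\cM$ be $K$-local and $\Xi(\bg):=\cM(T_1,\dots,T_n,\bg)$ with $T_i\in\{\tau,\eta\}$. If $K'\ge K$ and $\bg$ has degree $\lesssim K'$, then $\{\Xi(\bg)\}_{K'}\preceq\langle\bg\rangle_K$.
\end{lemma}
\begin{proof}
The bound on $\|\Xi\|_2$ follows from rule~(b) and~\eqref{eq:mom}. Let $k\ge K'\log L$. By the Poincar\'e inequality in the variables $z_{\ell m}$ with $\ell>k$,
\[
\|\Xi-\E_k\Xi\|_2\le\sum_{i=1}^n\Bigl(\sum_{k<\ell\le2L}A_\ell\sum_m\|\Phi_i(Y_{\ell m},\bg)\|_2^2\Bigr)^{1/2}.
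\]
Here $\Phi_i(b,\bg)$ is obtained from $\Xi(\bg)$ by putting $b$ in place of $T_i$.

Define $\Phi_i^0$ in the same way, but with all other $T_j$ truncated at degree $k/(2n)$. The degrees of these fields and of $\bg$ add up to at most $k$. By (CG), $\Phi_i^0(Y_{\ell m},\bg)=0$ for $\ell>k$.

By multilinearity and~\eqref{eq:mom}, $\|(\Phi_i-\Phi_i^0)(b,\bg)\|_2\preceq k^{-\beta/2}\langle b,\bg\rangle_K$. Lemma~\ref{lem:gauss} now gives $\|\Xi-\E_k\Xi\|_2\preceq k^{-\beta}(K'/k)^\theta\langle\bg\rangle_K$.
\end{proof}

\section{Proof of the multiscale estimate}\label{app:proof}

By rule~(b), Proposition~\ref{prop:main} follows from the statement
\begin{equation}\label{eq:H}
[X_K^{n,q}(\bg)]_K\preceq\langle\bg\rangle_K\qquad\text{for all }K\le K^*\text{ and all data of degree }\lesssim K.\tag{$H_{n,q}$}
\end{equation}
We prove it by induction, ordering the pairs $(n,q)$ first by $n+q$ and then by $n$. The next lemma shows that a change of scale and the insertion of constants produce only terms of lower order.

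\begin{lemma}\label{lem:scale}
Assume $(H_{n',q'})$ for all $(n',q')\ne(n,q)$ with $n'\le n$ and $q'\le q$.
\begin{enumerate}
\item[(i)] If $K\le K'\le K^*$ and $\bg$ has degree $\lesssim K'$, then
\[
[X_K^{n,q}(\bg)-X_{K'}^{n,q}(\bg)]_{K'}\preceq\langle\bg\rangle_K .
\]
\item[(ii)] If $q\ge1$, $K\le K^*$, the $b_i$ are constants, and $\chi,\xi,\zeta$ have degree $\lesssim K$, then
\[
[X_K^{n,q}(\bg)]_K\preceq|b_1\cdots b_q|\,\langle\chi,\xi,\zeta\rangle_K .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As formal power series, $W_K(S)\xi=W_{K'}(S)\tilde\xi$, where
\[
\tilde\xi:=\cA_{K'}(S)W_K(S)\xi=\xi+(R_{K'}-R_K)\sinh(S/2)W_K(S)\xi .
\]
Define $\tilde\zeta$ in the same way. The coefficients of these series have degree $\lesssim K'$, and their constant terms are $\xi$ and $\zeta$. Insert them into~\eqref{eq:X} and expand each coefficient by~\eqref{eq:rep} at scale $K'$. The difference in (i) becomes a finite sum of terms
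\[
\iint X_{K'}^{n',q'}(\chi,b_{I_0},\kappa_z^i,\kappa_{z'}^{i'})\;\Xi_1(b_{I_1},\xi,\kappa_z^i)\;\Xi_2(b_{I_2},\zeta,\kappa_{z'}^{i'})\dd z\dd z' .
\]
Here $(n',q')$ is as in the hypothesis, $I_0,I_1,I_2$ is a partition of $\{1,\dots,q\}$, and $\Xi_1,\Xi_2$ are as in Lemma~\ref{lem:outer}.

Bound the first factor by $(H_{n',q'})$ and the other two by Lemma~\ref{lem:outer}. Apply Lemma~\ref{lem:prod} twice, and integrate by rules (a) and~(c). This proves~(i).

(ii) Now $S=t_0\tau+c$ with the formal constant $c=\sum t_ib_i$. We have $W_K(S)\xi=W_K(t_0\tau)\tilde\xi$, where $\tilde\xi:=\cA_K(S-c)W_K(S)\xi$. Since $\cA_K(S)W_K(S)\xi=\xi$, the observation after~\eqref{eq:shift} shows that the coefficients of $\tilde\xi$ have degree $\lesssim K$. We argue as in~(i), with $K'=K$. Only the forms $X_K^{n',0}$ with $n'\le n$ occur.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:H}]
Assume the statement for all pairs that precede $(n,q)$, and let $X:=X_K^{n,q}(\bg)$. We have to show that $\|\E_kX\|_2\preceq B(K,k)\langle\bg\rangle_K$ for all $k\ge K$.

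\emph{Step 1: the highest frequencies.}
Suppose that $\tau$ is truncated at degree $K^*$. Then the arguments other than $\eta$ have total degree $\lesssim K^*$, which is at most $L$. The form vanishes by (CG), since $\eta$ has no component of degree at most $L$.

By multilinearity, $X$ is therefore a sum of terms that contain both $\eta$ and $\tau-\tau^{K^*}$. With~\eqref{eq:mom} this gives
\begin{equation}\label{eq:top}
\|X_K^{n,q}(\bg)\|_2\preceq L^{-\beta}\langle\bg\rangle_K\qquad\text{for every }K\le K^*.
\end{equation}
For $n=0$ the same argument shows that $X=0$, which starts the induction.

If $K\log L>K^*$, then $L^{-\beta}\preceq B_K$, and \eqref{eq:top} proves the claim. Otherwise Lemma~\ref{lem:outer} gives
\[
\|X-\E_{K^*}X\|_2\preceq L^{-\beta}(K/L)^\theta\langle\bg\rangle_K\preceq B(K,K^*)\langle\bg\rangle_K .
\]
It remains to treat $k\le K^*$.

\emph{Step 2: fluctuations.}
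Let $K\le k<K^*$. A variation of $T$ in a direction $b$ of degree at most $2k\le L$ does not change $\eta$. The derivative of $\E_{2k}X$ in this direction is therefore
\[
\Phi(b,\bg):=\E_{2k}X_K^{n-1,q+1}(\chi,b,b_1,\dots,b_q,\xi,\zeta).
\]
The pair $(n-1,q+1)$ precedes $(n,q)$. By $(H_{n-1,q+1})$ at scale $2k$ and Lemma~\ref{lem:scale}(i), we have $\|\Phi(b,\bg)\|_2\preceq B_{2k}\langle b,\bg\rangle_K$ for all $b$ of degree $\lesssim k$. The Poincar\'e inequality in the variables with $k<\ell\le2k$ and Lemma~\ref{lem:gauss}, with $K'=K$, yield
\[
\|(\E_{2k}-\E_k)X\|_2\preceq k^{-\beta/2}(K/k)^\theta B_{2k}\langle\bg\rangle_K\preceq B(K,k)\langle\bg\rangle_K .
\]

For the variables with $\ell\le K$, the Poincar\'e inequality bounds $\|\E_KX-\E X\|_2$ by the $L^2(\Omega)$-norm of the derivative of $\E_KX$ in the direction of an independent copy of $T^K$. By $(H_{n-1,q+1})$, rule~(b), and~\eqref{eq:mom}, this norm is $\preceq B_K\langle\bg\rangle_K$.

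Since $B(K,k)$ increases with $k$, we can sum these estimates over the $O(\log L)$ levels. It remains to show that $|\E X|\preceq B_K\langle\bg\rangle_K$.

\emph{Step 3: the mean as a sum over scales.}
Write $\bg=(\chi,\bg')$ and
\[
\E X_{K'}^{n,q}(\chi,\bg')=\int\chi(y)\,\bar X_{K'}(y;\bg')\dd y .
\]
By isotropy, the map $\bg'\mapsto\bar X_{K'}(\cdot\,;\bg')$ commutes with rotations. By (CG) its values have degree $\lesssim K$. Hence $\bar X_{K'}(y;\bg')=\E X_{K'}^{n,q}(\kappa_y,\bg')$, with $\kappa_y$ at any scale $\ge K$.

Fix $y$ and $m>2$. Lemma~\ref{lem:scale}(i) bounds $\bar X_{K'}-\bar X_{2K'}$ for $K\le K'<K^*$, and \eqref{eq:top} bounds $\bar X_{K^*}$. We sum these bounds and use rule~(d). For every tuple $\bg'=(g_i)$ of degree $\lesssim K$ this gives
\begin{equation}\label{eq:flow}
|\bar X_K(y;\bg')|\preceq\sum_{K\le K'\le K^*}B_{K'}\prod_i\sup_x\frac{|g_i(x)|}{(1+K'd(x,y))^{m+2}} .
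\end{equation}

\emph{Step 4: cancellation.}
For a tangent vector $v$ at $y$, set
\[
\xi_v:=\tfrac12\bigl(\nabla(v\cdot x)-\star\nabla((y\times v)\cdot x)\bigr).
\]
This field has degree one and satisfies $\xi_v(y)=v$ and $\star\xi_v=\xi_{y\times v}$. A rotation $O$ about $y$ takes it to $\xi_{Ov}$.

Let $\iota$ be the action of the rotation by $\pi$ about $y$ on functions, and minus this action on vector fields. In normal coordinates at $y$ it replaces the argument $x$ by $-x$ in every component. Decompose each entry of $\bg'$ as $g=g^0+g^1+g^2$, where
\begin{itemize}
\item $g^0$ is the constant $g(y)$ if $g$ is a function, and $g^0:=\xi_{g(y)}$ if $g$ is a field;
\item $g^1:=\frac12(g-\iota g)$ and $g^2:=\frac12(g+\iota g)-g^0$.
\end{itemize}
These parts have degree $\lesssim K$. They satisfy $\iota g^j=(-1)^jg^j$, and $g^j$ vanishes to order $j$ at $y$. By Taylor's formula and~\eqref{eq:bern}, with $d=d(x,y)$ and $K'\ge K$,
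\begin{equation}\label{eq:jet}
|g^j(x)|\le C(Kd)^j(1+Kd)^mg^*(y)\le C(K/K')^j(1+K'd)^{m+2}g^*(y).
\end{equation}
We expand $\bar X_K(y;\bg')$ into terms with entries $g_i^{j_i}$ and distinguish three cases.

If $\sum j_i$ is odd, the term vanishes. Indeed, $\bar X_K(y;\cdot)$ is invariant under $\iota$, because it has exactly two vector arguments.

If $\sum j_i\ge2$, then by \eqref{eq:flow} and~\eqref{eq:jet} the term is
\[
\preceq\sum_{K\le K'\le K^*}(K/K')^2B_{K'}\prod_ig_i^*(y)\preceq B_K\prod_ig_i^*(y).
\]

Finally, let all $j_i$ be zero. For $q\ge1$ the same bound follows from Lemma~\ref{lem:scale}(ii), with $\chi=\kappa_y$, and rule~(d). For $q=0$ we use duality. The pairs $(\tau,\eta)$ and $(-\tau,-\eta)$ have the same law. So~\eqref{eq:dual} gives
\[
\bar X_K(y;\star\xi_v,\star\xi_{v'})=-\bar X_K(y;\xi_v,\xi_{v'}).
\]
On the other hand, the rotation by $\pi/2$ about $y$ takes $(\xi_v,\xi_{v'})$ to $(\star\xi_v,\star\xi_{v'})$ and leaves $\bar X_K(y;\cdot)$ invariant. The term is therefore zero.

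Altogether $|\E X|\preceq B_K\int|\chi|\prod_ig_i^*$. Since $m$ is arbitrary, $|\E X|\preceq B_K\langle\bg\rangle_K$. This completes the induction and the proof of Proposition~\ref{prop:main}.
\end{proof}

\end{document}
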